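\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RUSM}{\texttt{RegularizedUSM}}
\newcommand{\RCSM}{\texttt{RegularizedCSM}}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\epsilon}

\title{On Regularized Submodular Maximization via Reservoir Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the maximization of $f+\ell$, where $f$ is non-negative and submodular and $\ell$ is linear with coefficients of either sign. An $(\alpha,\beta)$-approximation has expected value at least $\alpha f(S)+\beta\ell(S)$ for every feasible $S$. Qi (2022) obtained a $\bigl(\frac{te^{-t}}{t+e^{-t}}-\eps,\frac{t}{t+e^{-t}}\bigr)$-approximation for all $t\ge0$ in the unconstrained problem, and for $t\le1$ under a matroid constraint, by running a continuous greedy algorithm and rounding its output.

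We give a short, self-contained proof of this theorem. Our algorithm keeps one base with a probability on each element, and updates one element at a time by reservoir sampling. A single elementary inequality replaces both the Taylor analysis of continuous greedy and the rounding theorem. In the unconstrained problem the same proof removes the $\eps$ and uses only $O((1+t)n)$ value queries.
\end{abstract}

\section{Introduction}

\paragraph*{Submodularity.}
A set function is \emph{submodular} if the gain from adding an element can only shrink as the set grows. Cut functions show that this gain may be negative even when the function itself is non-negative. Such functions are called \emph{non-monotone}.

\paragraph*{Submodular Maximization.}
The standard method for a matroid constraint has two stages \cite{CCPV11}. First, \emph{continuous greedy} finds a good point for the multilinear extension of $f$ in the matroid polytope. Then \emph{pipage rounding} or \emph{swap rounding} \cite{CVZ10} turns this point into an independent set. The \emph{measured} variant of Feldman et al.\ \cite{FNS11} achieves a ratio of $1/e-\eps$ for non-monotone $f$. Recently, Ganz Rozenman et al.\ \cite{GKSS26} merged the two stages into a Poisson process of swaps, which Kulik et al.\ \cite{KOSS26} extended to non-monotone $f$.

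\paragraph*{Submodular + Linear Maximization.}
After a linear term is added, the objective may be negative, and the two terms receive separate approximation factors.

\begin{definition}[\RCSM{} and \RUSM{} \cite{BF22,Qi22}]
An instance of \RCSM{} consists of a submodular $f:2^\NN\to\mathbb R_{\ge0}$, a linear $\ell:2^\NN\to\mathbb R$, and a matroid $(\NN,\II)$. An $(\alpha,\beta)$-approximation algorithm returns a random $T\in\II$ with
\[
\EE[f(T)+\ell(T)]\ge\alpha f(O)+\beta\ell(O)\qquad\text{for all }O\in\II.
\]
\RUSM{} is the case $\II=2^\NN$.
\end{definition}

Sviridenko et al.\ \cite{SVW17} treated monotone $f$, and Feldman \cite{Fel21} simplified their algorithm with a \emph{distorted objective}, in which the weight of $f$ grows over time. Lu et al.\ \cite{LYG21} combined distortion with measured continuous greedy to handle non-monotone $f$ and $\ell\le0$. For $\ell$ of arbitrary sign, Bodek and Feldman \cite{BF22} gave the first nontrivial guarantee for \RUSM{}. Qi \cite{Qi22} improved it and extended it to matroids.

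\section{Our Contributions}

We give a simpler proof of Qi's main approximation theorem, the one for $\ell$ of arbitrary sign \cite[Theorem 8.1]{Qi22}. The hardness results and the other algorithms of that paper are separate theorems, which we do not reprove.

\begin{theorem}\label{thm:main}
Fix $t\ge0$, and let $\alpha\triangleq\frac{te^{-t}}{t+e^{-t}}$, $\beta\triangleq\frac{t}{t+e^{-t}}$ and $n\triangleq|\NN|$.
\begin{enumerate}
\item[(a)] \RUSM{} has an $(\alpha,\beta)$-approximation algorithm that runs in polynomial time and makes $O((1+t)n)$ value queries.
\item[(b)] If $t\le1$, then for every $\eps>0$, \RCSM{} has an $(\alpha-\eps,\beta)$-approximation algorithm that runs in $\mathrm{poly}(n,1/\eps)$ time.
\end{enumerate}
\end{theorem}

Part (b) is Qi's statement. Part (a) is slightly stronger than the original, which loses $\eps$ there as well.

The original proof rests on \cite[Lemma 7.2]{Qi22}, which is obtained by modifying the analysis in \cite[Section 3]{LYG21}. That analysis moves many coordinates at once. It therefore needs a second-order Taylor estimate for the multilinear extension, a proof of membership in the matroid polytope, and pipage rounding at the end. Its sampling error is controlled by Chernoff and union bounds.

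We use none of these tools. Beyond textbook facts (the matroid greedy algorithm, Hall's theorem and Chebyshev's inequality), everything we need is proved below. This includes the conversion of additive errors into a loss in $\alpha$ alone.

\paragraph*{Organization of the Paper.}
Section \ref{sec:prelims} fixes notation and proves two standard lemmas. Sections \ref{sec:greedy}--\ref{sec:csm}, outlined next, contain the proof. Section \ref{sec:open} lists two questions.

\subsubsection*{Section \ref{sec:greedy}: Reservoir Greedy}

We store a base in $k$ slots, each with its own probability of being used. To give probability $\delta$ to a new element, we add $\delta$ to a slot and let the newcomer take over the slot in proportion to its contribution. The old occupant's overall probability is unchanged, so the swap causes no loss that must be paid for later. This gives the greedy inequality with no discretization error, for all submodular functions at once (Lemma \ref{lem:offer}). We apply it to an indicator function and to the distorted objective, and the theorem follows from a telescoping sum.

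The closest earlier algorithms are the Poisson processes of \cite{GKSS26,KOSS26}, whose guarantees are stated for $\ell=0$. The idea of rounding during the run, so as to keep a single independent set, comes from them. There, all elements share one continuously growing probability. Swaps are timed by a non-homogeneous Poisson clock, non-monotone functions require an extra rule that discards good elements, and the analysis goes through differential inequalities. Giving each slot its own probability makes all three unnecessary. The price is more steps and one use of Chebyshev's inequality.

The other ingredients are also known. The takeover rule is weighted reservoir sampling \cite{Cha82}, or equivalently one randomized pipage move \cite{CCPV11,CVZ10}. Choosing a random element of a best base comes from \cite{BFNS14}, the damped increment from \cite{FNS11}, and the distortion from \cite{Fel21,HFWK19}. Paying for the loss in $\ell$ with a set that maximizes $\ell$ is Qi's idea. Our contribution is the slot-by-slot algorithm and its analysis.

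\subsubsection*{Sections \ref{sec:usm} and \ref{sec:csm}: \RUSM{} and \RCSM{}}

These sections choose the parameters. Without a constraint we take $\delta=1$, and there is no error at all. For a matroid we take $\delta$ small and bound the error with two variance estimates.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Set Functions.}
We write $S+u$ and $S-u$ for adding and removing an element, $g(u)\triangleq g(\{u\})$, and $g(u|S)\triangleq g(S+u)-g(S)$. Thus $g(u|S)=0$ for $u\in S$. A function $g:2^\NN\to\mathbb R$ is submodular if $g(u|S)\ge g(u|S')$ whenever $S\subseteq S'$ and $u\notin S'$. In that case $\sum_{u\in O}g(u|S)\ge g(S\cup O)-g(S)$ for all $S$ and $O$. Only $f$ is assumed to be non-negative.

\begin{lemma}[{\cite{BFNS14}}]\label{lem:union}
If a random set $R$ satisfies $\Pr[u\notin R]\ge q$ for all $u\in\NN$, then $\EE f(R\cup O)\ge qf(O)$ for all $O\subseteq\NN$.
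\end{lemma}

\begin{proof}
The function $h(S)\triangleq f(S\cup O)$ is non-negative and submodular. Order the elements so that $p_i\triangleq\Pr[u_i\in R]$ is non-increasing, and let $U_i\triangleq\{u_1,\dots,u_i\}$ and $p_{n+1}\triangleq0$. Adding the elements of $R$ in this order gives $h(R)\ge h(\emptyset)+\sum_{u_i\in R}h(u_i|U_{i-1})$. Taking expectations and regrouping,
\[
\EE h(R)\ge(1-p_1)h(\emptyset)+\sum_{i=1}^n(p_i-p_{i+1})h(U_i)\ge qh(\emptyset).\qedhere
\]
\end{proof}

\paragraph*{Oracles.}
The algorithm is given $\ell$ explicitly, a value oracle for $f$, and an independence oracle for the matroid.

\paragraph*{Matroids.}
We delete all loops and denote the rank by $k$.

\begin{lemma}[{\cite{Bru69}}]\label{lem:exchange}
Given bases $A=\{a_1,\dots,a_k\}$ and $B$, one can list $B$ in polynomial time as $b_1,\dots,b_k$ so that every $A-a_i+b_i$ is a base.
\end{lemma}

\begin{proof}
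Join $b\in B$ to $a\in A$ if $A-a+b$ is a base. If $b\in A$, its neighbor is $b$. Otherwise its neighbors are the other elements of the circuit in $A+b$. Hence every subset of $B$ is spanned by its neighbors and, being independent, does not outnumber them. Hall's theorem gives a perfect matching.
\end{proof}

\paragraph*{Trivial Solutions.}
Let $T_0$ have the largest value of $f+\ell$ among the empty set, the singletons, and one independent set maximizing $\ell$. The last of these is found by the matroid greedy algorithm. Put $M\triangleq f(T_0)+\ell(T_0)$. Since $f\ge0$,
\begin{equation}\label{eq:M}
M\ge f(\emptyset)\ge0,\qquad M\ge f(u)+\ell(u)\ \ (u\in\NN),\qquad M\ge\ell(S)\ \ (S\in\II).
\end{equation}

\section{Reservoir Greedy}\label{sec:greedy}

In this section we describe the algorithm and prove Lemma \ref{lem:guarantee}, from which both parts of Theorem \ref{thm:main} follow.

\subsection{The Algorithm}

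A \emph{state} is a base $A=\{a_1,\dots,a_k\}$ together with numbers $y_1,\dots,y_k\in[0,1]$. We call $(a_i,y_i)$ \emph{slot} $i$. A \emph{sample} of the state contains each $a_i$ independently with probability $y_i$. Every sample is a subset of $A$ and is therefore feasible. Fix a step size $\delta\in(0,1]$.

\begin{definition}[Offer]
Suppose that $A-a_i+b$ is a base, so that either $b=a_i$ or $b\notin A$. \emph{Offering} $b$ to slot $i$ changes the state as follows.
\begin{itemize}
\item If $b=a_i$, increase $y_i$ by $\delta(1-y_i)$.
\item If $b\notin A$, replace $a_i$ by $b$ with probability $\delta/(y_i+\delta)$. Then, whether or not $a_i$ was replaced, increase $y_i$ by $\delta$.
\end{itemize}
The offer is \emph{blocked}, and may not be made, if $b\notin A$ and $y_i>1-\delta$.
\end{definition}

\begin{lemma}[Gain of an Offer]\label{lem:offer}
Let $R$ and $R'$ be samples of the states before and after an offer of $b$. For every submodular $g:2^\NN\to\mathbb R$,
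\[
\EE g(R')\ge\EE g(R)+\delta\,\EE g(b|R).
\]
\end{lemma}

\begin{proof}
Let $Q\triangleq R-a_i$ be the contribution of the other slots, which the offer does not touch. If $b=a_i$, the gain $\EE g(R')-\EE g(R)$ equals $\delta(1-y_i)\EE g(b|Q)=\delta\,\EE g(b|R)$.

If $b\notin A$, then slot $i$ now contributes $b$ with probability $\frac{\delta}{y_i+\delta}(y_i+\delta)=\delta$, contributes $a_i$ with probability $y_i$ as before, and otherwise contributes nothing. The outcome is independent of $Q$. So the gain is $\delta\,\EE g(b|Q)\ge\delta\,\EE g(b|R)$.
\end{proof}

The algorithm has two more parameters, a duration $s>0$ and a number of samples $r$. Set
\[
\eta\triangleq\delta/k,\qquad\rho\triangleq1-\eta,\qquad m\triangleq\lceil s\rho/\eta\rceil,\qquad g_j\triangleq\rho^{m-j}f+\ell\quad(0\le j\le m).
\]
We will always have $\eta<1$. \emph{Reservoir Greedy} runs as follows.

\begin{enumerate}
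\item Start from any base, with all $y_i=0$.
\item For $j=1,\dots,m$:
\begin{enumerate}
\item For each $u\in\NN$, let $w(u)$ be the average of $g_j(u|R)$ over $r$ independent samples $R$ of the current state.
\item Find a base $B$ maximizing $\sum_{u\in B}\max(w(u),0)$, and list it as in Lemma \ref{lem:exchange}.
\item Pick a uniformly random slot $i$. Offer $b_i$ to it, unless $w(b_i)\le0$ or the offer is blocked.
\end{enumerate}
\item Return the better, under $f+\ell$, of $T_0$ and a sample of the final state.
\end{enumerate}

\subsection{The Approximation Factors}

Let $V\ge M$ be the expected value of the output. Let $R_j$ be a fresh sample of the state after step $j$, so that $R_0=\emptyset$. Let $C_j$ be the set of those $b_i$ in step $j$ that have positive weight and are not blocked. Each of them is offered with probability $1/k$. Conditioning on everything before the choice of $i$ and applying Lemma \ref{lem:offer}, we get, for every submodular $g$,
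\begin{equation}\label{eq:step}
\EE g(R_j)\ge\EE g(R_{j-1})+\eta\,\EE\sum_{u\in C_j}g(u|R_{j-1}).
\end{equation}
We say that the algorithm has \emph{error} $\gamma\ge0$ if, for all $1\le j\le m$ and $O\in\II$,
\begin{equation}\label{eq:error}
\EE\sum_{u\in C_j}g_j(u|R_{j-1})\ge\EE\sum_{u\in O}g_j(u|R_{j-1})-\gamma M.
\end{equation}

\begin{lemma}[Guarantee of Reservoir Greedy]\label{lem:guarantee}
If the algorithm has error $\gamma$, then every $O\in\II$ satisfies
\[
f(O)\le e^s\bigl(V-\ell(O)+\gamma V\bigr)+V/s.
\]
\end{lemma}

\begin{proof}
Fix $v\in\NN$ and apply \eqref{eq:step} to the indicator $g(S)=[v\notin S]$. Its marginals sum to at least $-g(S)$, so $\Pr[v\notin R_j]\ge\rho\Pr[v\notin R_{j-1}]$. Hence $\Pr[v\notin R_j]\ge\rho^j$ for all $v$ and $j$. It follows that
\[
\EE f(R_{j-1}\cup O)\ge\rho^{j-1}f(O)\qquad\text{and}\qquad\EE\,\ell(R_{j-1}\cap O)\le(1-\rho^{j-1})M.
\]
The first bound is Lemma \ref{lem:union}. The second uses \eqref{eq:M} for the independent set $\{u\in O:\ell(u)>0\}$.

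Next apply \eqref{eq:step} to $g_j$ and use \eqref{eq:error}. By submodularity,
\[
\sum_{u\in O}g_j(u|R)\ge\rho^{m-j}\bigl(f(R\cup O)-f(R)\bigr)+\ell(O)-\ell(R\cap O).
\]
Since $g_j-\eta\rho^{m-j}f=g_{j-1}$ and $M\le V$, the two bounds above give
\[
\EE g_j(R_j)-\EE g_{j-1}(R_{j-1})\ge\eta\bigl[\rho^{m-1}f(O)+\ell(O)-(1-\rho^{j-1}+\gamma)V\bigr].
\]
Sum over $j$. The left side becomes $\EE g_m(R_m)-g_0(\emptyset)\le V$, and $\eta\sum_{j=1}^m\rho^{j-1}=1-\rho^m$. Thus
\[
\rho^mV\ge m\eta\bigl[\rho^{m-1}f(O)+\ell(O)-(1+\gamma)V\bigr],
\]
which rearranges to
\[
f(O)\le\rho^{-(m-1)}\bigl(V-\ell(O)+\gamma V\bigr)+\frac{\rho}{m\eta}V.
\]
Both $V$ and $V-\ell(O)$ are non-negative by \eqref{eq:M}. Finally, the choice of $m$ gives $\rho/(m\eta)\le1/s$ and $\rho^{-(m-1)}=(1+\eta/\rho)^{m-1}\le e^s$.
\end{proof}

To see why this is the bound we need, observe that for $t>0$,
\begin{equation}\label{eq:identity}
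V-\beta\ell(O)=\alpha\bigl[e^t(V-\ell(O))+V/t\bigr].
\end{equation}
For $t=0$ the empty set satisfies Theorem \ref{thm:main}, so we assume $t>0$ from now on.

\section{\RUSM{}}\label{sec:usm}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We may assume $n\ge2$, by adding elements that affect neither $f$ nor $\ell$. Take $s=t$ and $\delta=r=1$. The only base is $\NN$, so $b_i=a_i$ always, no offer is blocked, and every $y_i$ stays in $\{0,1\}$. The state therefore determines its sample, and $C_j$ is exactly the set of $u$ with $g_j(u|R_{j-1})>0$. So \eqref{eq:error} holds with $\gamma=0$. Lemma \ref{lem:guarantee} and \eqref{eq:identity} give $V\ge\alpha f(O)+\beta\ell(O)$.

There are $\lceil t(n-1)\rceil$ steps. Each needs only the weight of the chosen element, which takes two queries. Finding $T_0$ takes $O(n)$ queries.
\end{proof}

Here step $j$ just picks a random element and adds it if this increases $g_j$. For $t=1$ and $\ell\le0$, this is essentially the unconstrained distorted greedy of \cite{HFWK19,LYG21}.

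\section{\RCSM{}}\label{sec:csm}

In this section $0<t\le1$, and without loss of generality $1/\eps\ge2$ is an integer.

First delete every $u$ with $e^{-t}f(u)+\ell(u)<0$. We have $f(u|S)\le f(u)$ and $\alpha=\beta e^{-t}$, so removing such an element from a set increases $\alpha'f+\beta\ell$ for every $\alpha'\in[0,\alpha]$. Hence an $(\alpha',\beta)$-approximation for the reduced instance is one for the original instance. If no element remains, return $\emptyset$. Otherwise, let $n$, $k$ and $M$ refer to the reduced instance, and take
\[
s\triangleq(1-\eps)t,\qquad\delta\triangleq\eps^3/k,\qquad r\triangleq\bigl\lceil(3n^2/(t\eps))^2\bigr\rceil.
\]

\begin{lemma}\label{lem:error}
With these parameters, Reservoir Greedy has error $2\eps$.
\end{lemma}

\begin{proof}
Fix a step $j$ and a set $O\in\II$.

\emph{The weights are accurate.} Every remaining $u$ satisfies $(1-e^{-t})f(u)\le f(u)+\ell(u)\le M$. As $1-e^{-t}\ge t/2$, we get $-\ell(u)\le f(u)\le2M/t$, and so $f(S)\le M+2|S|M/t$ by submodularity. For $u\notin S$ it follows that
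\[
-3nM/t\le\ell(u)-f(S)\le g_j(u|S)\le f(u)+\ell(u)\le M.
\]
The outer bounds also hold for $u\in S$, where the marginal is zero. Let $\bar w(u)$ be the expectation of $g_j(u|R_{j-1})$ given the state before step $j$. Given that state, $w(u)$ has mean $\bar w(u)$ and standard deviation at most $3nM/(t\sqrt r)\le\eps M/n$. Hence $\EE\sum_u|w(u)-\bar w(u)|\le\eps M$.

\emph{Few offers are blocked.} Let $X\sim\mathrm{Bin}(j-1,1/k)$ count the earlier steps that picked slot $i$, so that $y_i\le\delta X$. The variable $\delta X$ has mean $(j-1)\eta\le s\le1-\eps$ and variance at most $\delta(j-1)\eta\le\delta$. Because $1/\delta$ is an integer, $y_i>1-\delta$ forces $\delta X\ge1$. By Chebyshev's inequality this has probability at most $\delta/\eps^2=\eps/k$. So the number $Z$ of blocked $b_i$ has $\EE Z\le\eps$.

Now $O$ extends to a base, and every weight is at most $M$. The choice of $B$ therefore gives $\sum_{u\in C_j}w(u)\ge\sum_{u\in O}w(u)-ZM$, and so
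\[
\sum_{u\in C_j}\bar w(u)\ge\sum_{u\in O}\bar w(u)-ZM-\sum_{u}|w(u)-\bar w(u)|.
\]
Given the state, the fresh sample $R_{j-1}$ is independent of $C_j$. Taking expectations thus yields \eqref{eq:error} with $\gamma=2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We have $e^s\le e^t$ and $1/s+2\eps e^s\le(1+2\eps+2e\eps)/t\le(1+8\eps)/t$. Since $V$ and $V-\ell(O)$ are non-negative, Lemmas \ref{lem:guarantee} and \ref{lem:error} give
\[
f(O)\le(1+8\eps)\bigl[e^t(V-\ell(O))+V/t\bigr].
\]
By \eqref{eq:identity}, the output is an $\bigl(\frac{\alpha}{1+8\eps},\beta\bigr)$-approximation, and hence an $(\alpha-8\eps,\beta)$-approximation. There are at most $k^2/\eps^3$ steps, each taking $\mathrm{poly}(n,1/\eps)$ time. Replacing $\eps$ by $\eps/8$ completes the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph*{Section \ref{sec:usm}: \RUSM{}.}
The coefficient $\alpha$ in Theorem \ref{thm:main} tends to $0$ as $\beta\to1$. Our proof does not settle Qi's question of whether some $\alpha>0$ is achievable at $\beta=1$.

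\paragraph*{Section \ref{sec:csm}: \RCSM{}.}
The only errors in our analysis come from estimated weights and blocked offers. Can an algorithm for general matroids avoid both, as in Section \ref{sec:usm}, and attain $(\alpha,\beta)$ exactly? At $t=1$ no larger constant $\alpha$ is possible for the same $\beta$ \cite[Theorem 7.6]{Qi22}.

\end{document}
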